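# The Pogorelov estimate for degenerate curvature equations by completing one square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Pogorelov estimate of H. Jiao and Y. Jiao for the equation $\sigma_k(\kappa)=f(x,u)$ with $f^{1/(k-1)}\in C^{1,1}$. One algebraic identity replaces the usual case analysis of the third-order terms. The proof also lowers the exponent of the weight from $\max\{3,k-1\}$ to $2$.

## 1. Introduction

Let $\sigma_j$ be the $j$-th elementary symmetric function, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We apply both notions to symmetric matrices through their eigenvalues. For a function $u$ on $\Omega\subset\mathbb R^n$, let $h$ be the second fundamental form of its graph $M$ with respect to the upward unit normal $\nu$. Let $\kappa_1\ge\dots\ge\kappa_n$ be the principal curvatures.

**Theorem.** *Let $2\le k\le n$ and let $\Omega\subset\mathbb R^n$ be a bounded domain. Let $u\in C^4(\Omega)\cap C^1(\overline\Omega)$ satisfy*
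$$\sigma_k(\kappa)=f(x,u),\qquad \kappa\in\overline\Gamma_k\qquad\text{in }\Omega,$$
*where $f>0$ and $\psi:=f^{1/(k-1)}\in C^{1,1}(\overline\Omega\times I)$, with $I=[\inf u,\sup u]$. Let $\bar u\in C^{1,1}(\overline\Omega)$ satisfy $D^2\bar u\in\overline\Gamma_{k+1}$ a.e. if $k<n$, and let $\bar u$ be convex if $k=n$. Suppose that $\bar u>u$ in $\Omega$ and $\bar u=u$ on $\partial\Omega$. Then*
$$(\bar u-u)^2\,|h|\le C\qquad\text{in }\Omega .$$
*The constant $C$ depends only on $n$, $k$ and upper bounds for $\operatorname{diam}\Omega$, $\|u\|_{C^1}$, $\|\bar u\|_{C^1}$ and $\|\psi\|_{C^{1,1}(\overline\Omega\times I)}$. In particular, it is independent of $\inf f$.*

### Previous results

Estimates of this kind go back to Pogorelov [P] for the Monge–Ampère equation. For $f$ bounded away from zero, Chou and Wang [CW] extended them to Hessian equations, and Sheng, Urbas and Wang [SUW] to curvature equations with affine boundary data.

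Jiao and Jiao [JJ, Theorem 1.3] proved the theorem above with the weight $(\bar u-u)^\alpha$, where $\alpha=\max\{3,k-1\}$. They remarked that $3$ can be replaced by any number greater than $2$. Since $\bar u-u$ is bounded, our statement implies theirs. The dependence on $\operatorname{diam}\Omega$ is not listed in [JJ], but it enters there through a bound for the position vector. Section 4 shows that it cannot be removed.

More recently, Lyu [L] treated degenerate Hessian equations under a different condition on $f$, again by the Chou–Wang argument. Qiu and Yan [QY], for $k=2$, and Zhou [Z] obtained curvature estimates in which the comparison graph is only $k$-admissible, using a maximum principle on the product of the two graphs. Those estimates concern nondegenerate equations and do not contain the theorem. I know of no earlier proof of the degenerate curvature estimate other than [JJ].

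### What is new

The proof in [JJ] differentiates the logarithm of a test function. It controls the resulting negative third-order term by treating two cases separately:

- If $\kappa_k\ge\varepsilon\kappa_1$, it uses the cone inequality $\partial\sigma_k/\partial\kappa_k\ge c\,\sigma_{k-1}$.
- If $\kappa_k<\varepsilon\kappa_1$, it uses an asymptotic inequality of Chou and Wang [CW, Lemma 3.1].

Each case needs its own Cauchy–Schwarz estimates and choice of small parameters. The proof in [Z] instead uses a spectral concavity inequality, the second variation of the largest eigenvalue, and a division of the indices into good and bad ones.

We need none of these tools. In the manner of Bernstein, we apply the Jacobi operator to
$$\rho^2h_{11}-A\chi ,$$
where $\rho$ is essentially $\bar u-u$ and $\chi$ is one explicit barrier. With the weight $\rho^2$, the third-order terms form a perfect square up to a harmless remainder. This is identity (11) below. It holds for every index and every configuration of curvatures, so there are no cases and no small parameters to balance. It also gives the exponent $2$ for all $k$.

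The auxiliary steps use known ideas, and we prove each of them here. Subtracting a constant from the angle function is a device of [CNS2]. As in [JJ], the degeneracy is handled by Newton's inequalities and a Glaeser-type inequality [Gl]. The matrix observation in Step 3 is due to Ivochkina [I]. The square is related in spirit to the use of infinitesimal rotations in [ITW].

## 2. Standard facts

We quote only the following classical facts.

**The cone** [Gå, CNS1]. The set $\Gamma_k$ is a convex cone of symmetric matrices, and $\sigma_k$ vanishes on its boundary. On $\Gamma_k$, the function $\sigma_k^{1/k}$ is concave and the matrix $(\partial\sigma_k/\partial B_{ij})$ is positive definite. In particular, $\kappa\in\Gamma_k$ in the theorem.

For $\kappa\in\Gamma_k$ write
$$F_i=\frac{\partial\sigma_k}{\partial\kappa_i}>0,\qquad F_{ij}=\frac{\partial^2\sigma_k}{\partial\kappa_i\partial\kappa_j}\ge0 .$$
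The second sign follows from the first, because deleting a coordinate maps $\Gamma_k$ into $\Gamma_{k-1}$. The definition of $\sigma_k$ gives
$$F_{ii}=0,\qquad \sum_iF_i\kappa_i=k\sigma_k,\qquad F_i-F_1=(\kappa_1-\kappa_i)F_{1i}.\tag{1}$$
Also $|\kappa|\le\sigma_1\le n\kappa_1$, since $\sigma_1^2-|\kappa|^2=2\sigma_2>0$.

**Newton's inequalities.** The sequence $\log\big(\sigma_j/\binom nj\big)$, $1\le j\le k$, is concave. Hence
$$\sum_iF_i=(n-k+1)\sigma_{k-1}\ge c(n,k)\,\sigma_1^{1/(k-1)}\sigma_k^{(k-2)/(k-1)}.\tag{2}$$

**The structure equations.** Let $X$ be the position vector of $M$, and let $e_1,\dots,e_n$ be an orthonormal principal basis at a point. The tensor $h_{ijl}=\nabla_lh_{ij}$ is totally symmetric, and
$$\begin{gathered}
\nabla_{ii}X=\kappa_i\nu,\qquad \nabla_i\nu=-\kappa_ie_i,\qquad \nabla_{ii}\nu=-\sum_jh_{iij}e_j-\kappa_i^2\nu,\\
\nabla_{ii}h_{11}=\nabla_{11}h_{ii}+\kappa_i\kappa_1^2-\kappa_i^2\kappa_1 .
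\end{gathered}\tag{3}$$

## 3. Proof of the theorem

The positive constants $c,C$ depend only on the data in the theorem. We assume $0\in\Omega$, so that $|X|\le C$. We regard $f$, $\psi$ and functions of $x$ as functions on $M$, and subscripts on such functions denote covariant derivatives. By the equation, $f$ and $\psi$ are $C^2$ on $M$.

### The test function

Fix a small $\delta>0$ and let $U=\{\bar u-u>\delta\}\Subset\Omega$. Let $w$ be a mollification of $\bar u$ with $|w-\bar u|<\delta$ on $\overline U$. Mollification preserves the gradient bound and, since the cones are convex, the condition on the Hessian. On $\overline U$ put
$$\rho=w-u-2\delta .$$
Then $\rho<0$ on $\partial U$, so $\{\rho\ge0\}$ is a compact subset of $U$. Also $|\rho|+|\nabla\rho|\le C$.

Let $v=\nu_{n+1}=(1+|Du|^2)^{-1/2}$, and put
$$\chi=v-a(1+|X|^2),\qquad a=\frac{\inf v}{2+\sup|X|^2}.$$
Then $c\le a\le\chi\le1$. It suffices to prove that
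$$A:=\max_{\{\rho\ge0\}}\frac{\rho^2\kappa_1}{\chi}\le C .$$
Indeed, $|h|\le n\kappa_1$ and $\rho\ge\bar u-u-3\delta$, so the theorem follows on letting $\delta\to0$.

We may assume $A\ge1$. Let the maximum be attained at $X_0$, choose an orthonormal principal basis there, and write $\lambda=\kappa_1(X_0)$. Unless stated otherwise, everything below is evaluated at $X_0$. From $\rho^2\lambda=A\chi$ we get
$$\rho^2\lambda\le A,\qquad \rho\lambda\ge c,\qquad \lambda\ge cA\ge c .$$

Extend $e_1$ to a unit tangent field $\xi$ with $\nabla\xi(X_0)=0$, and let $\eta=h(\xi,\xi)$. Since $e_1$ is an eigenvector of $h$ and $\langle\nabla_{ii}\xi,\xi\rangle=-|\nabla_i\xi|^2=0$ at $X_0$, we have
$$\eta=\lambda,\qquad \eta_i=h_{11i},\qquad \eta_{ii}=\nabla_{ii}h_{11}.$$
Define
$$L\phi=\sum_iF_i\phi_{ii},\qquad J\phi=L\phi+\phi\sum_iF_i\kappa_i^2,\qquad T=\sum_iF_i(1+\kappa_i^2).$$
The function $\rho^2\eta-A\chi$ is nonpositive near $X_0$ and vanishes at $X_0$. Therefore
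$$\nabla(\rho^2\eta)=A\nabla\chi,\qquad J(\rho^2\eta)-AJ\chi\le0 .\tag{4}$$

### Step 1. The right-hand side

Put $E=\psi^{k-2}$. From $f=\psi^{k-1}$, from (2), and from $\sigma_1\ge\lambda\ge cA$, we get
$$f+|\nabla f|\le CE,\qquad E\le CA^{-1/(k-1)}\,T .\tag{5}$$

Let $\gamma$ be the geodesic of $M$ with $\gamma(0)=X_0$ and $\gamma'(0)=e_1$. Since $|\nabla\rho|\le C$ and $\rho(X_0)\ge c/\lambda$, it is defined and satisfies $\rho(\gamma(t))\ge\rho(X_0)/2$ on an interval $|t|\le c/\lambda$. On this interval the maximality of $A$ gives $\kappa_1\le4\lambda/a$. Hence the acceleration of $\gamma$ in $\mathbb R^{n+1}$ satisfies $|\gamma''|\le|h|\le C\lambda$.

The positive function $\phi=\psi\circ\gamma$ therefore satisfies $|\phi'|\le C$ and $|\phi''|\le K\lambda$, where $K$ depends only on the data. Enlarge $K$ so that $t=-\phi'(0)/(K\lambda)$ lies in the interval. Taylor's formula gives
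$$0<\phi(t)\le\phi(0)-\frac{\phi'(0)^2}{2K\lambda}.$$
Thus $|\psi_{11}|+\psi_1^2/\psi\le3K\lambda$, and
$$f_{11}-\frac{f_1^2}{f}=(k-1)\,E\Big(\psi_{11}-\frac{\psi_1^2}{\psi}\Big)\ge-C\lambda E .\tag{6}$$

### Step 2. Differentiating the equation

Since $\sigma_k(h)$ is the sum of the principal $k\times k$ minors of $h$,
$$f_j=\sum_iF_ih_{iij},\qquad f_{11}=\sum_iF_i\nabla_{11}h_{ii}+\sum_{i,j}F_{ij}\big(h_{ii1}h_{jj1}-h_{ij1}^2\big).$$
The first formula and (3) give $J\nu=-\nabla f$, so $|Jv|\le CE$. By (1) and (3),
$$J(1+|X|^2)=2\sum_iF_i+2kf\langle X,\nu\rangle+(1+|X|^2)\sum_iF_i\kappa_i^2\ge T-CE .$$
Hence
$$-J\chi\ge aT-CE .\tag{7}$$

In the second formula, the concavity of $\log\sigma_k$ gives $\sum_{i,j}F_{ij}h_{ii1}h_{jj1}\le f_1^2/f$. Keeping only the terms with $i=1$ or $j=1$ gives $\sum_{i,j}F_{ij}h_{ij1}^2\ge2\sum_iF_{1i}\eta_i^2$. So (3) and (6) yield
$$J\eta=\sum_iF_i\nabla_{11}h_{ii}+kf\lambda^2\ \ge\ 2\sum_iF_{1i}\eta_i^2+kf\lambda^2-C\lambda E .\tag{8}$$

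### Step 3. The weight

Let $\pi:\mathbb R^{n+1}\to\mathbb R^n$ be the projection, and define the form $B(Y,Z)=D^2w(\pi Y,\pi Z)$ on $T_{X_0}M$. We claim that $B\in\overline\Gamma_k$. For $k=n$ this is clear, because $w$ is convex.

For $k<n$, rotate $\mathbb R^n$ so that $Du$ is parallel to the $x_n$-axis at our point. Then $T_{X_0}M$ has an orthonormal basis that projects to $\partial_1,\dots,\partial_{n-1},v\partial_n$. In that basis, $B$ is the matrix $S=D^2w$ with its last row and last column each multiplied by $v$. Let $S'$ be $S$ with that row and column deleted. Summing principal minors gives
$$\sigma_j(B)=v^2\sigma_j(S)+(1-v^2)\sigma_j(S')\ge0\qquad(1\le j\le k),$$
because $\sigma_j(S')=\partial\sigma_{j+1}(S)/\partial S_{nn}\ge0$ for $S\in\overline\Gamma_{k+1}$. Thus $B+t\,\mathrm{Id}\in\Gamma_k$ for all $t>0$, which proves the claim.

The function $t\mapsto\sigma_k^{1/k}(h+tB)$ is concave and nonnegative on $[0,\infty)$, hence nondecreasing. In the principal basis this gives $\sum_iF_iB_{ii}\ge0$. By the chain rule and (3),
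$$L\rho=\sum_iF_iB_{ii}+kf\,\langle(Dw,-1),\nu\rangle\ge-Cf .\tag{9}$$

### Step 4. The square

Put $p_i=\rho\eta_i$ and
$$Q_i=F_{1i}\,p_i^2+2F_i\rho_ip_i+\lambda F_i\rho_i^2 .$$
The product rule, (8) and (9) give
$$\begin{aligned}
J(\rho^2\eta)&=\rho^2J\eta+4\sum_iF_i\rho_ip_i+2\lambda\sum_iF_i\rho_i^2+2\lambda\rho\,L\rho\\
&\ge2\sum_iQ_i+f\,(k\rho^2\lambda^2-C\rho\lambda)-C\rho^2\lambda E\\
&\ge2\sum_iQ_i-CAE .
\end{aligned}\tag{10}$$
In the last line we used that $ks^2-Cs$ is bounded below, that $f\le CE\le CAE$, and that $\rho^2\lambda\le A$.

Now complete the square, using $(\lambda-\kappa_i)F_{1i}=F_i-F_1$ from (1). For every $i$, including $i=1$,
$$\boxed{\,Q_i=F_{1i}\big(p_i+(\lambda-\kappa_i)\rho_i\big)^2+F_1(\lambda-\kappa_i)\rho_i^2+2F_1\rho_ip_i+F_i\kappa_i\rho_i^2\,}\tag{11}$$
The first two terms are nonnegative. The only third derivative outside the square now has the coefficient $F_1$ instead of $F_i$, so a crude bound for it is enough. Since $|\nabla\chi|\le|h|+C\le C\lambda$, the first relation in (4) gives
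$$|p_i|=\lambda\,\Big|\frac{\rho\chi_i}{\chi}-2\rho_i\Big|\le C\lambda^2 .$$
Therefore
$$Q_i\ge-C\big(F_1\lambda^2+F_i|\kappa_i|\big)\ge-CT .\tag{12}$$

Insert (7), (10) and (12) into (4), and then use (5):
$$0\ge(aA-C)\,T-CAE\ge\big(aA-C-CA^{1-1/(k-1)}\big)\,T .$$
Since $T>0$, it follows that $A\le C$. This proves the theorem. $\qquad\blacksquare$

## 4. The dependence on the diameter

This section is not used in the proof. It shows that, whatever the exponent of the weight, the constant must depend on the size of the domain.

For $\varepsilon,\tau\in(0,1]$ and $x=(x_1,x')$, let
$$u=\sqrt{\varepsilon^2+x_1^2}+\frac\tau2|x'|^2,\qquad \bar u=2,\qquad \Omega=\{u<2\}.$$
The domain $\Omega$ is bounded and convex. On it, $|x_1|\le2$, $|\tau x'|\le2$, $|u|\le2$ and $|Du|\le3$.

The shape operator of the graph is $v\,(\mathrm{Id}-v^2Du\otimes Du)\,D^2u$, and $D^2u=\operatorname{diag}(b(x_1),\tau,\dots,\tau)$ with $b>0$. Summing principal minors over index sets $P$ gives
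$$f:=\sigma_k(\kappa)=v^k\sum_{|P|=k}\Big(1-v^2\sum_{i\in P}(\partial_iu)^2\Big)\prod_{i\in P}\partial_i^2u=\tau^{k-1}\,\Phi_\varepsilon(x_1,\tau x',\tau),$$
where $\Phi_\varepsilon$ is smooth and positive on $\mathbb R^n\times[0,1]$. Hence $\|f^{1/(k-1)}\|_{C^{1,1}(\overline\Omega)}\le C_\varepsilon\tau$, which is at most $1$ if $\tau=\tau(\varepsilon)$ is small.

All the data other than $\operatorname{diam}\Omega$, including $\|\bar u\|_{C^{1,1}}$, are then bounded independently of $\varepsilon$. At the origin, however, $\bar u-u\ge1$ and $\kappa_1=1/\varepsilon$.
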